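\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]\renewcommand{\qedsymbol}{$\boxdot$}}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{^{\mathsf T}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title{Perfect packings of subdivisions in sparse regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for any graph $F$ with an edge, the vertices of an $n$-vertex $d$-regular graph with $d\geq(\log n)^{C}$ can be partitioned into subdivisions of $F$, unless the graph has a vertex which is close to being a cutvertex. In particular, such a partition exists if the graph is bipartite, vertex-transitive or $d^{1-c}$-connected. Verstra\"ete's conjecture, proved by Montgomery, Petrova, Ranganathan and Tan, provides disjoint subdivisions covering almost all of the vertices. Covering all of them was known to be possible when $d$ is linear in $n$, by a theorem of Letzter, Methuku and Sudakov.
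\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{subdivision} of a graph $F$, or a \emph{$TF$}, is formed by replacing the edges of $F$ by paths whose interiors are new and pairwise disjoint. A \emph{$TF$-packing} in a graph $G$ is a family of vertex-disjoint subdivisions of $F$ in $G$, which need not be isomorphic to one another, and it is \emph{perfect} if it uses every vertex of $G$. Mader~\cite{Mader67} showed that one $TF$ is forced by an average degree which is large in terms of $F$ alone. By work of Bollob\'as and Thomason~\cite{BT98} and of Koml\'os and Szemer\'edi~\cite{KS96}, average degree $O(|F|+e(F))$ is enough. No condition of this kind can force a packing which covers most of $G$, as unbalanced complete bipartite graphs show, and so packing problems are naturally posed for regular graphs.

Verstra\"ete~\cite{Ver} conjectured in 2002 that, for fixed $F$, every $d$-regular graph has a $TF$-packing which misses a proportion of the vertices tending to $0$ as $d\to\infty$. This was known for forests by a result of Kelmans, Mubayi and Sudakov~\cite{KMS}. It was then shown for cycles by Alon~\cite{Alon}, for dense graphs by K\"uhn and Osthus~\cite{KO}, and for graphs of polylogarithmic degree by Letzter, Methuku and Sudakov~\cite{LMS1}. The full conjecture was proved in 2025 by Montgomery, Petrova, Ranganathan and Tan~\cite{MPRT}.

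There remains the question of when the last few vertices can be covered as well. K\"uhn and Osthus~\cite{KO} found perfect $TK_4$- and $TK_5$-packings in large regular graphs of linear degree, and asked about larger cliques. Gruslys and Letzter~\cite{GL} dealt with $K_2$ and $K_3$, and Letzter, Methuku and Sudakov~\cite{LMS2} recently found perfect $TF$-packings in these graphs for every $F$ with an edge. For sparse graphs the corresponding statement is false: there are regular graphs with no perfect $TK_t$-packing whose degree is of order $\sqrt n$~\cite{KO,MPRT}. The example in~\cite{MPRT} is built around two vertices whose neighbours are all cutvertices.

We show that, once the degree is polylogarithmic, obstructions of this type are the only ones. In particular, perfect packings exist in broad classes of sparse regular graphs.

\begin{theorem}\label{thm:classes}
There are $C,c>0$ such that the following holds for every graph $F$ with $e(F)\geq1$ and all sufficiently large $n$. Let $G$ be an $n$-vertex $d$-regular graph with $d\geq(\log n)^C$. If $G$ is bipartite, vertex-transitive or $d^{1-c}$-connected, then $G$ has a perfect $TF$-packing.
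\end{theorem}

To state our main theorem, call a vertex $v$ of $G$ a \emph{$k$-near-cutvertex} if there is a partition $V(G)\setminus\{v\}=X\cup Y$ with
\[
e_G(X,Y)<\min\{k,\ d_G(v,X),\ d_G(v,Y)\}.
\]
Thus a $1$-near-cutvertex is just a cutvertex. Small cuts do not by themselves create near-cutvertices. For example, we will see that a regular bipartite graph has none for any $k$, however poorly connected it is.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following holds for every graph $F$ with $e(F)\geq1$, every $0<\delta\leq1/3$ and every $n\geq2$. Let $G$ be an $n$-vertex $d$-regular graph with
\[
d\geq(|F|+e(F))\,(\delta^{-1}\log n)^C
\]
which has no $\delta d$-near-cutvertex. Then $G$ has a perfect $TF$-packing with at most $18n/(\delta^2d)$ subdivisions.
\end{theorem}

For fixed $\delta$, the number of subdivisions is best possible up to a constant factor, as $G$ may be a disjoint union of copies of $K_{d,d}$. This graph contains no $TK_t$ unless $d=\Omega(t^2)$, so the dependence of $d$ on $F$ is optimal up to the polylogarithmic factor.

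We sketch the proof in Section~\ref{sec:outline} and comment on what remains open in Section~\ref{sec:discussion}. Section~\ref{sec:prelim} contains some general lemmas, and the theorems are proved in Section~\ref{sec:main}.

\subsection{Proof outline}\label{sec:outline}

We will find a $2$-factor of $G$ in which every cycle passes through an expander, and then rewire each cycle inside its expander to produce two subdivisions of $F$. The graph $G$ need not have a vertex partition into expanders, and there may be whole cycles of $G$ which avoid all the expanders we choose. The main task is to exclude such cycles from the $2$-factor while keeping enough randomness inside every expander.

We delete the edges of $G$ in steps. If some non-isolated vertex has degree at most $\delta d$ in the current graph, then we delete its edges. Otherwise we delete the edges of an expander, which we call a \emph{piece}, chosen so that few other current edges touch it. Let $L_v$ consist of the last $\lfloor\delta d\rfloor$ edges to be deleted at $v$. We consider only $2$-factors which use \emph{at most one edge of each set $L_v$}. In such a $2$-factor, the earliest deleted edge of any cycle must lie in a piece. Moreover, Edmonds' description of the factor polytope shows that there is a random $2$-factor of this kind which uses each edge with probability $2/d$. This is the only place where near-cutvertices matter.

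A random $2$-factor may have very strong correlations. We therefore forget which edges it uses inside the pieces, and ask only that the degrees in each piece satisfy the obvious parity or balance condition. Two such relaxed solutions differ by a collection of independent moves. A move may be very long, but it changes at most four degrees in any one piece. This lets us find a solution whose degrees look random in all the pieces at once.

Our key lemma says that such degrees can be realised inside a piece so that all the cycles through the piece merge into one. After applying it to every piece, consider a cycle and the earliest piece $H$ which it uses. A second use of the sets $L_v$ shows that many vertices have \emph{both} of their edges in $H$. On some of these vertices we find two subdivisions of $F$, which we place on opposite sides of a bipartition to preserve the balance condition. One more application of the key lemma puts the rest of the cycle into an edge of one of them.

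Several ingredients have earlier sources. Balanced pairs of subdivisions which absorb the rest of an expander were used in~\cite{LMS2}. Sivashankar~\cite{Siv} applied Edmonds' theorem to the constant vector $2/d$ to find large $2$-regular subgraphs. Our rounding is a form of the swap rounding of Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ}, arranged dyadically as in~\cite{LSV}. The key lemma rests on a directed, weighted relative of the theorem of Brada\v c and Janzer~\cite{BJ} on Hamilton cycles in regular expanders of polylogarithmic degree, and like them we use a random connecting lemma. Our proof combines matchings between random layers, as in~\cite{KMS,MPRT}, with switches like those in the sorting networks of~\cite{KLOP,HMMP,DMMPS}.

\subsection{Further discussion}\label{sec:discussion}

Theorem~\ref{thm:main} requires polylogarithmic degree, and so it does not contain the theorem of~\cite{MPRT}. We conjecture that the logarithms can be removed. In particular, every $d$-regular bipartite graph with $d\geq d_0(F)$ should have a perfect $TF$-packing. Our proof loses logarithms in the expansion of the pieces, in the length of connecting paths and in the rounding, and we have not optimised $C$. We also do not know whether it is enough to exclude genuine cutvertices.

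Simple choices of $F$ already give information about $2$-factors in the graphs covered by Theorem~\ref{thm:main}. If $F$ is a long cycle and $\delta$ is fixed, we get a $2$-factor with $O(n/d)$ cycles, \emph{each} of length at least $d/(\log n)^{O(1)}$. If $F$ consists of $q$ disjoint triangles, we get a $2$-factor in which the number of cycles is divisible by $q$.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and $a=b\pm c$ means $|a-b|\leq c$. We write $d_G(v,X)$ for the number of neighbours of $v$ in $X$, and $e_G(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. The indicator vector of a set $X$ is $\one_X$, and we often identify the two. For matrices, $\|\cdot\|$ is the operator norm, $\preceq$ is the positive semidefinite order, and $J$ is the all-ones matrix.

From now on, $n$ is larger than a suitable absolute constant and
\[
0<\gamma\leq(\log n)^{-3}.
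\]
All matrices have at most $n$ rows and at most $n$ columns.

\subsection{Rounding}

A \emph{test} on a finite set $\Omega$ is a linear map $T(z)=\sum_{i\in\Omega}z_iM_i$ on $\mathbb R^\Omega$, where the $M_i$ are real symmetric matrices of the same order (possibly numbers). The test \emph{sees} $i$ if $M_i\neq0$. Let $\mathcal S$ be a family of subsets of $\Omega$ and let $z,z'\in\mathcal S$. A partition of $z\triangle z'$ into \emph{moves} is a partition such that $z\triangle u\in\mathcal S$ whenever $u$ is a union of parts.

We use the following inequality of Tropp~\cite[Theorem~4.1]{Tropp}. If $B_j$ are symmetric matrices of order at most $n$ with $\|\sum_jB_j^2\|\leq\sigma^2$, and $\xi_j$ are independent uniform signs, then $\bP(\|\sum_j\xi_jB_j\|\geq t)\leq2ne^{-t^2/2\sigma^2}$.

\begin{lemma}\label{lem:round}
Let $|\Omega|\leq n^3$ and let $\mathcal S$ be a family of subsets of $\Omega$. Consider at most $n^3$ tests on $\Omega$, with a number $\sigma_T>0$ for each test $T$. Suppose that the following hold for all $z,z'\in\mathcal S$.
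\begin{enumerate}[label=\textup{\textbf{A\arabic*}}]
\item\label{A1} $z\triangle z'$ has a partition into moves such that each test sees at most four elements of each move.
\item\label{A2} For each test $T$, its coefficients satisfy $\|\sum_{i\in z\triangle z'}M_i^2\|\leq\sigma_T^2$.
\end{enumerate}
Then, for each $x$ in the convex hull of $\mathcal S$, there is some $z\in\mathcal S$ with $\|T(z-x)\|\leq\sigma_T\log^2n$ for every test $T$.
\end{lemma}

\begin{proof}
Let $z,z'\in\mathcal S$, and write $z'-z=\sum_ju_j$, where the vectors $u_j$ are supported on the moves from \ref{A1}. For any signs $\xi_j$, we have $z''=(z+z')/2+\sum_j\xi_ju_j/2\in\mathcal S$. The square of a sum of four symmetric matrices is at most four times the sum of their squares in the order $\preceq$. Hence $\|\sum_jT(u_j/2)^2\|\leq\sigma_T^2$ by \ref{A1} and \ref{A2}. By Tropp's inequality and a union bound, we can choose the signs so that
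\[
\|T(z''-(z+z')/2)\|\leq4\sigma_T\sqrt{\log n}\quad\text{for every test }T.
\]

Let $k=\lceil7\log n\rceil$. By Carath\'eodory's theorem, $x$ is a convex combination of at most $|\Omega|+1$ members of $\mathcal S$. Changing each coefficient by at most $2^{-k}$, we get a vector $x'$ which is the average of a list of $2^k$ members of $\mathcal S$. By \ref{A2}, $\|T(z-z')\|\leq|\Omega|\sigma_T$ for all $z,z'\in\mathcal S$, so $\|T(x-x')\|\leq(|\Omega|+1)|\Omega|2^{-k}\sigma_T\leq\sigma_T$. Now pair up the list and replace each pair $z,z'$ by $z''$. This changes the average of $T$ over the list by at most $4\sigma_T\sqrt{\log n}$ in norm. After $k$ rounds a single set $z$ remains, and $\|T(z-x)\|\leq(4k\sqrt{\log n}+1)\sigma_T\leq\sigma_T\log^2n$.
\end{proof}

\subsection{Mixers and sampling}

A non-negative $m\times m$ matrix $P$ is a \emph{$(\lambda,\eta)$-mixer} if its entries are at most $\eta$, its row and column sums are $1\pm\eta$, and $\|P-J/m\|\leq1-\lambda$. This property is unaffected by permuting the rows, permuting the columns, or transposing.

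\begin{lemma}\label{lem:normalise}
Let $P$ be an $m\times m$ $(\lambda,\eta)$-mixer with $\eta\leq\lambda^2/20$. Then there is a doubly stochastic matrix $Q$ with $Q\leq2P$ entrywise and $\|Q-J/m\|\leq1-\lambda/2$. In particular, the positive entries of $P$ contain a perfect matching between its rows and columns.
\end{lemma}

\begin{proof}
Let $\theta=4\eta/\lambda$. We look for $Q=P+\Phi$ with $|\Phi|\leq\theta P$ entrywise. Such a matrix $\Phi$ is a flow in the bipartite network with capacities $\theta P$, where the demands sum to zero and each has absolute value at most $\eta$. Let $X$ be a set of $a$ rows and $Y$ a set of $b$ columns, and let $w$ be the sum of the entries $P(x,y)$ for which exactly one of $x\in X$ and $y\in Y$ holds. By the max-flow min-cut theorem, and taking complements if necessary, it suffices to show that $\theta w\geq\eta s$ whenever $s:=a+b\leq m$.

Note that $ab/m\leq s/4$. Let $B=P-J/m$, whose row and column sums have absolute value at most $\eta$. Let $\bar x=\one_X-(a/m)\one$ and $\bar y=\one_Y-(b/m)\one$, so that $\|\bar x\|^2+\|\bar y\|^2\leq s-2ab/m$. Then
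\[
2\cdot\one_X\tr B\one_Y\leq2\bar x\tr B\bar y+6\eta ab/m\leq(1-\lambda)(s-2ab/m)+2\eta s,
\]
and therefore
\[
w\geq(1-\eta)s-2ab/m-2\cdot\one_X\tr B\one_Y\geq\lambda(s-2ab/m)-3\eta s\geq\lambda s/4,
\]
as required. The absolute row and column sums of $\Phi$ are at most $2\theta$, so $\|\Phi\|\leq2\theta\leq\lambda/2$. The last statement follows from Birkhoff's theorem.
\end{proof}

Our mixers will be obtained by sampling. A \emph{kernel} is a non-negative $X\times Y$ matrix $K$, together with positive weights $(\mu_x)_{x\in X}$ and $(\nu_y)_{y\in Y}$, such that $\sum_yK(x,y)\nu_y=1$ for each $x$ and $\sum_x\mu_xK(x,y)=1$ for each $y$. Let $m_0=\sum_x\mu_x=\sum_y\nu_y$ and
\[
B(x,y)=\sqrt{\mu_x\nu_y}\,\big(K(x,y)-1/m_0\big).
\]
For $0<\beta\leq1$, we speak of a \emph{$(\lambda,\beta,\kappa)$-kernel} if $\|B\|\leq1-\lambda$, all the weights are at least $\beta$, and all the entries of $K$ are at most $\kappa$. Its \emph{row tests} are the following tests on $X$:
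\[
T_y(g)=\sum_{x\in X}g_xK(x,y)\quad(y\in Y)\qquad\text{and}\qquad T_0(g)=B\tr\diag(g_x/\mu_x)B.
\]
The coefficients of each of them satisfy
\begin{equation}\label{eq:variance}
\Big\|\sum_{x\in X}M_x^2\Big\|\leq\kappa/\beta.
\end{equation}
This is immediate for $T_y$. For $T_0$ we have $M_x=B_x\tr B_x/\mu_x$, where $B_x$ is row $x$ of $B$. As $\|B_x\|^2\leq\mu_x\sum_y\nu_yK(x,y)^2\leq\mu_x\kappa$, we get $\sum_xM_x^2\preceq\kappa\sum_xM_x\preceq(\kappa/\beta)B\tr B$.

A non-negative vector $g$ on $X$ is \emph{$\rho$-typical} if
\[
T_y(g)=1\pm\rho\ \text{ for all }y\in Y\qquad\text{and}\qquad T_0(g)\preceq(1+\rho)B\tr B+\beta\rho I.
\]
\emph{Column tests} and typical vectors on $Y$ are defined by transposing the kernel. The vector $\mu$ is $0$-typical. If $g$ is $\rho$-typical, $g'\geq0$, and $\|T(g'-g)\|\leq\beta\rho'$ for all row tests $T$, then $g'$ is $(\rho+\rho')$-typical.

\begin{lemma}\label{lem:sample}
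Consider a $(\lambda,\beta,\kappa)$-kernel, and let $\kappa\leq\rho\leq\lambda/100$. Let $g\in\{0,1,2\}^X$ and $h\in\{0,1,2\}^Y$ be $\rho$-typical vectors with the same sum. Then the matrix $P$ formed from $K$ by taking $g_x$ copies of each row $x$ and $h_y$ copies of each column $y$ is a $(\lambda/3,\rho)$-mixer.
\end{lemma}

\begin{proof}
Only the norm condition needs checking. The order of $P$ is $m=\sum_y\nu_yT_y(g)=(1\pm\rho)m_0$, so $\|J/m-J/m_0\|\leq\rho$. With $\Delta_g=\diag(g_x/\mu_x)$ and $\Delta_h=\diag(h_y/\nu_y)$, we have $\|P-J/m_0\|=\|\Delta_g^{1/2}B\Delta_h^{1/2}\|$. Using first that $h$ is typical and then that $g$ is, the square of this norm is
\[
\|\Delta_g^{1/2}B\Delta_hB\tr\Delta_g^{1/2}\|\leq(1+\rho)\|B\tr\Delta_gB\|+\beta\rho\|\Delta_g\|\leq(1+\rho)\big((1+\rho)(1-\lambda)^2+\rho\big)+2\rho.
\]
This is at most $1-\lambda+7\rho$. Hence $\|P-J/m\|\leq1-\lambda/2+5\rho\leq1-\lambda/3$.
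\end{proof}

\subsection{Finding an expander}

The \emph{normalised adjacency matrix} of a graph $H$ has entry $1/\sqrt{d_H(u)d_H(v)}$ for each edge $uv$, and $0$ elsewhere. Call $H$ a \emph{$\gamma$-expander} if it is connected and every eigenvalue of this matrix other than $\pm1$ has absolute value at most $1-\gamma$.

We need two standard bounds, in which $d_H(S)=\sum_{v\in S}d_H(v)$. By Cheeger's inequality (see~\cite{Chung}), if $e_H(S,S')\geq h\min\{d_H(S),d_H(S')\}$ for every partition $V(H)=S\cup S'$, then the second largest eigenvalue is at most $1-h^2/2$. By Trevisan's inequality~\cite{Trevisan}, the least eigenvalue is at least $-1+h^2/2$ provided that, for all disjoint $X,Y\subseteq V(H)$, at least $h\,d_H(X\cup Y)$ edges meet $X\cup Y$ without joining $X$ to $Y$. We now use an extremal choice in the manner of Koml\'os and Szemer\'edi~\cite{KS96}.

\begin{lemma}\label{lem:expander}
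Let $0<\eps\leq1/3$ and $\gamma\leq\eps^2/(72\log^2n)$. Let $\Gamma$ be a non-empty graph with at most $n$ vertices, none of them isolated. Then $\Gamma$ contains a $\gamma$-expander $H$ such that $d_H(v)\geq d_\Gamma(v)/3$ for each $v\in V(H)$ and $2e(H)\geq(1-\eps)\sum_{v\in V(H)}d_\Gamma(v)$.
\end{lemma}

\begin{proof}
For a subgraph $H$ with at least one vertex, let $\vol(H)=\sum_{v\in V(H)}d_\Gamma(v)$. Let $s(H)=\vol(H)$ if $H$ is bipartite and $s(H)=2\vol(H)$ otherwise. Set $\alpha=\eps/(3\log n)$, and choose $H$ to maximise
\[
\Psi(H)=2e(H)/\vol(H)-\alpha\log s(H).
\]
Then $2e(H)/\vol(H)\geq\Psi(H)\geq\Psi(\Gamma)\geq1-\eps$. Deleting a vertex $v$ decreases $s(H)$, so it cannot increase $2e(H)/\vol(H)$. Thus $2d_H(v)/d_\Gamma(v)\geq1-\eps\geq2/3$.

Let $H_1$ be a subgraph of $H$ with $0<s(H_1)\leq s(H)/2$, and let $H_2=H-V(H_1)$. Multiply $\Psi(H_i)\leq\Psi(H)$ by $\vol(H_i)$ and add, omitting $H_2$ if it has no vertices. This gives
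\[
2\big(e(H)-e(H_1)-e(H_2)\big)\geq\alpha\sum_i\vol(H_i)\log\frac{s(H)}{s(H_i)}\geq\alpha\vol(H_1).
\]
Taking $H_1$ to be induced by the side of a cut with the smaller volume, we get the condition in Cheeger's inequality with $h=\alpha/2$. In particular, $H$ is connected. If $H$ is not bipartite, then taking $H_1=H[X,Y]$ gives the condition in Trevisan's inequality with $h=\alpha/2$. If $H$ is bipartite, its spectrum is symmetric. As $\alpha^2/8\geq\gamma$, in both cases $H$ is a $\gamma$-expander.
\end{proof}

\subsection{Restricted 2-factors}

For a vertex set $U$, let $\partial U$ be the set of edges with exactly one end in $U$. Given non-negative integers $b(v)$, a \emph{$b$-factor} is a spanning subgraph in which each vertex $v$ has degree $b(v)$.

\begin{theorem}[Edmonds~\cite{Edmonds}; see {\cite[Chapter~33]{Schrijver}}]\label{thm:edmonds}
Let $\Gamma$ be a graph and let $x\in[0,1]^{E(\Gamma)}$ satisfy $\sum_{e\ni v}x_e=b(v)$ for each vertex $v$. Then $x$ is a convex combination of $b$-factors if
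\begin{equation}\label{eq:blossom}
\sum_{e\in\partial U\setminus R}x_e+\sum_{e\in R}(1-x_e)\geq1
\end{equation}
for all $U\subseteq V(\Gamma)$ and $R\subseteq\partial U$ such that $|R|+\sum_{v\in U}b(v)$ is odd.
\end{theorem}

\begin{lemma}\label{lem:factor}
Let $1\leq D\leq d/3$, and let $G$ be a $d$-regular graph with no $D$-near-cutvertex. For each vertex $v$, let $L_v$ be a set of $D$ edges at $v$. Then the constant vector $2/d$ on $E(G)$ is a convex combination of $2$-factors which each contain at most one edge of every set $L_v$.
\end{lemma}

\begin{proof}
Form $\Gamma$ from $G$ as follows. For each vertex $v$, add new vertices $v',v''$ and a path $vv'v''$, and attach the edges of $L_v$ to $v''$ instead of $v$. Let $b(v)=2$ and $b(v')=b(v'')=1$. The original edges in any $b$-factor of $\Gamma$ form a $2$-factor of the required kind. Let $a=2D/d\leq2/3$, and set $x_{vv'}=a$, $x_{v'v''}=1-a$ and $x_e=2/d$ for each original edge $e$. The degree conditions hold, so it remains to check \eqref{eq:blossom}.

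Let $y_e=a$ on all the new edges and $y_e=2/d$ on the original ones. Let $N$ be the set of edges $v'v''$. Given $U$ and $R$ as in Theorem~\ref{thm:edmonds}, the set $R'=R\triangle(N\cap\partial U)$ has odd size, because $|N\cap\partial U|$ has the same parity as $\sum_{v\in U}b(v)$. The left side of \eqref{eq:blossom} equals $\sum_{e\in\partial U\setminus R'}y_e+\sum_{e\in R'}(1-y_e)$. As $y\leq2/3$, this is at least $1$ if $|R'|\geq3$. So suppose that $R'=\{e\}$. We must show that the other edges of $\partial U$ have total $y$-weight at least $y_e$.

The graph $G$ has no cutvertex, and hence no bridge. So, if $e$ is an original edge, then $\partial U$ contains another edge, whose weight is at least $2/d$. Suppose then that $e$ lies on the path $vv'v''$. We may assume that $\partial U$ contains no other new edge. Let $X$ be the set of vertices of $G-v$ on the same side of the cut as $v''$, and let $Y$ be the set of those on the same side as $v$. The original edges of $\partial U$ are those between $X$ and $Y$, those in $L_v$ leading to $Y$, and those at $v$ but not in $L_v$ leading to $X$. By hypothesis, $e_G(X,Y)$ is at least one of $D$, $d_G(v,X)$ and $d_G(v,Y)$. In these three cases, the number of original edges in $\partial U$ is at least $D$, $|L_v|=D$ and $d-D\geq D$, respectively. Their weight is therefore at least $a$.
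\end{proof}

\section{Proof of Theorems~\ref{thm:classes} and~\ref{thm:main}}\label{sec:main}

We start by noting how the first theorem follows from the second.

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Let $C_0\geq1$ be the constant in Theorem~\ref{thm:main}, and take $C=2C_0+1$, $c=1/(2C_0)$ and $\delta=d^{-c}/3$. The degree condition of Theorem~\ref{thm:main} holds for large $n$. Let $V(G)\setminus\{v\}=X\cup Y$ be a partition with $d_G(v,X),d_G(v,Y)>0$. If $G$ is $d^{1-c}$-connected, then $e_G(X,Y)\geq d^{1-c}-1\geq\delta d$. If $G$ is vertex-transitive, then its components are $d$-edge-connected (see~\cite[Section~3.3]{GR}), so at least $d$ edges leave $X$. If $G$ is bipartite, then $n$ is even, so we may assume that $|X|$ is odd. Again at least $d$ edges leave $X$, as $G$ has $d$ disjoint perfect matchings. In the last two cases, $e_G(X,Y)\geq d-d_G(v,X)=d_G(v,Y)$. Thus $G$ has no $\delta d$-near-cutvertex.
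\end{proof}

For the rest of the paper, let $F$, $\delta$ and $G$ be as in Theorem~\ref{thm:main}, and put $s=|F|+e(F)$ and $\gamma=(\delta/\log n)^3$. As $n>d\geq3^C$, by taking $C$ large we may assume that $n$ is large and that
\[
d\geq s\gamma^{-300}.
\]

A \emph{piece} is a subgraph $H$ of $G$ which is a $\gamma$-expander with minimum degree at least $\delta d/3$. If $H$ is bipartite, let $X$ and $Y$ be its vertex classes, and otherwise let $X=Y=V(H)$. Define a kernel on $X\times Y$ by giving each vertex $v$ the weight $\mu_v=d_H(v)/d$ and setting
\[
K(u,v)=\frac{d}{d_H(u)d_H(v)}\ \text{ if }uv\in E(H),\qquad K(u,v)=0\ \text{ otherwise}.
\]
The associated matrix $B$ is the $X\times Y$ part of the normalised adjacency matrix with its leading singular component removed. So this is a $(\gamma,\gamma,\gamma^{299})$-kernel. We call its row and column tests the \emph{tests of $H$}, and call a vector on $V(H)$ \emph{$\rho$-typical} if its restrictions to $X$ and $Y$ are.

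When we use the tests of $H$ in Lemma~\ref{lem:round}, we apply them to a vector which counts certain elements of $z$ at each vertex of $H$, and $z\triangle z'$ will have at most four such elements at any vertex. By \eqref{eq:variance} we can then take $\sigma_T=2\gamma^{149}$, so that
\begin{equation}\label{eq:error}
\text{the rounding error in each test of $H$ is at most }\gamma^{148}.
\end{equation}

Call $f\colon V(H)\to\{0,1,2\}$ \emph{admissible} if its sum is even and, when $H$ is bipartite, its sums over $X$ and $Y$ are equal. Given $f$, we place $f(v)$ \emph{slots} at each vertex $v$. A \emph{pairing} is a perfect matching on the set of slots. It is an \emph{$H$-pairing} if the two slots in each pair lie at adjacent vertices of $H$. The following is our key lemma.

\begin{lemma}\label{lem:key}
Let $H$ be a piece, and let $f$ be admissible with $f/2$ being $\gamma^{101}$-typical. Then, for every pairing $\pi$, there is an $H$-pairing $\tau$ such that $\pi\cup\tau$ is a single cycle on the slots.
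\end{lemma}

In our applications, $\pi$ will join the two slots at $v$ whenever $f(v)=2$. The pairs of $\tau$ then correspond to distinct edges of $H$. Indeed, a repeated edge would give a component of $\pi\cup\tau$ with four slots, while typicality forces there to be many more slots than this. So $\tau$ can be viewed as a subgraph of $H$ with degrees $f$.

\subsection{Finding the packing}

We first prove the main theorem assuming Lemma~\ref{lem:key}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D=\lfloor\delta d\rfloor$. We delete the edges of $G$ in steps, writing $G_t$ for the graph at the start of step $t$. If some vertex has degree between $1$ and $D$ in $G_t$, choose one such vertex and delete all its edges, calling them \emph{loose}. Otherwise, apply Lemma~\ref{lem:expander} with $\eps=\delta/100$ to $G_t$ without its isolated vertices. This gives a piece $H$, whose edges we delete. Continue until no edges remain. From now on we consider only the pieces found in this process. They are edge-disjoint and each has at least $(\delta d/3)^2/2$ edges, so there are at most $9n/(\delta^2d)\leq n$ of them.

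Order the edges by the step in which they are deleted, breaking ties arbitrarily. Let $L_v$ be the set of the last $D$ edges at $v$.

Let $H$ be the piece deleted in step $t$. Call $v\in V(H)$ \emph{inner} if $d_{G_t}(v)-d_H(v)\leq D/2$. As $d_{G_t}(v)>D$, the following holds.
\begin{enumerate}[label=\textbf{B\arabic*}]
\item\label{B1} If $v$ is inner, then $L_v$ contains all the edges at $v$ deleted after step $t$, and at least $D/2\geq\delta d/3$ edges of $H$.
\end{enumerate}
Write $\vol(H)=\sum_{v\in V(H)}d_{G_t}(v)\geq\delta d|H|$. Each vertex of $H$ which is not inner has $d_{G_t}(v)-d_H(v)\geq\delta d_{G_t}(v)/3$, so the $G_t$-degrees of these vertices sum to at most $3\eps\vol(H)/\delta=0.03\vol(H)$. As $e(H)\geq0.49\vol(H)$, at least $0.46\,\delta d|H|$ edges of $H$ join two inner vertices. We can therefore fix a bipartite subgraph $H^*\subseteq H$ on inner vertices with minimum degree at least $\delta d/5$. If $H$ is bipartite, we give $H^*$ the bipartition of $H$.

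\medskip
\noindent\emph{Choosing the degrees in the pieces.}
A \emph{half-edge} at $v$ is a pair $(v,e)$ with $v\in e\in E(G)$. For a set $z$ of half-edges and a piece $H$, let $f_H(v)$ be the number of $(v,e)\in z$ with $e\in E(H)$. Let $\mathcal S$ be the family of sets $z$ with the following properties.
\begin{enumerate}[label=\textbf{C\arabic*}]
\item\label{C1} At each vertex $v$, the set $z$ has exactly two half-edges $(v,e)$, and at most one has $e\in L_v$.
\item\label{C2} The set $z$ contains both halves or neither half of each loose edge.
\item\label{C3} For each piece $H$, the function $f_H$ is admissible.
\end{enumerate}
The half-edges of any $2$-factor from Lemma~\ref{lem:factor} form a member of $\mathcal S$. Hence the constant vector $2/d$ on the half-edges lies in the convex hull of $\mathcal S$.

\begin{claim}\label{cl:moves}
For all $z,z'\in\mathcal S$, the set $z\triangle z'$ has a partition into moves, each containing at most four half-edges of any one piece.
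\end{claim}

\begin{claimproof}
We define two perfect matchings on $z\triangle z'$. For the first, at each vertex $v$ match the half-edges of $z\setminus z'$ with those of $z'\setminus z$. If both sets have a half-edge from $L_v$ at $v$, match these two to each other. Toggling any collection of these pairs in $z$ preserves \ref{C1}. Here we use that, if $z'\setminus z$ has a half-edge from $L_v$ at $v$, then $z\cap z'$ has none.

For the second, match the two halves of each loose edge, and match the half-edges of each piece $H$ among themselves. Their number is even by \ref{C3}. If $H$ is bipartite, give each of them the sign by which toggling it changes $\sum_Xf_H-\sum_Yf_H$, and only match opposite signs. This is possible by \ref{C3}. Toggling any collection of these pairs preserves \ref{C2} and \ref{C3}.

The cycles in the union of the two matchings thus partition $z\triangle z'$ into moves. Choose the second matching so that there are as many cycles as possible. Suppose that some cycle contains three pairs of the second matching from the same piece. Traversing the cycle, we can choose two of these pairs, met as $(p,q)$ and $(p',q')$, such that $p$ and $p'$ have the same sign if the piece is bipartite. Replacing them by $(p,q')$ and $(p',q)$ splits the cycle in two, a contradiction.
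\end{claimproof}

For $z\in\mathcal S$ and a piece $H$, let $Z_H$ be the set of $v\in V(H^*)$ such that $(v,e)\in z$ for some $e\in L_v\cap E(H)$. For each $u\in V(H^*)$, by \ref{C1} the quantity $d_{H^*}(u,Z_H)$ is given by a test which sees only half-edges of $H$. We can take $\sigma_T=2\sqrt d$ for this test. By \ref{B1}, its value at the constant vector $2/d$ is at least $(\delta d/5)(2\delta/3)$.

Apply Lemma~\ref{lem:round}, using Claim~\ref{cl:moves}, with all these tests and with the tests of each piece $H$ applied to $f_H$. The constant vector $2/d$ corresponds to $f_H=2\mu$. Thus, by \eqref{eq:error}, we can fix $z\in\mathcal S$ so that the following hold for every piece $H$.
\begin{enumerate}[label=\textbf{D\arabic*}]
\item\label{D1} The vector $f_H/2$ is $\gamma^{140}$-typical.
\item\label{D2} For each $u\in V(H^*)$, we have $d_{H^*}(u,Z_H)\geq\delta^2d/10$.
\end{enumerate}

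\medskip
\noindent\emph{Merging cycles.}
By Lemma~\ref{lem:key}, each piece $H$ has a subgraph with degrees $f_H$. Together with the loose edges in $z$, these subgraphs form a $2$-factor $\Theta$ of $G$ with the following property.
\begin{enumerate}[label=\textbf{E\arabic*}]
\item\label{E1} For each vertex $v$ and step $t$, the number of edges of $\Theta$ at $v$ which were deleted in step $t$ equals the number of $(v,e)\in z$ with $e$ deleted in step $t$.
\end{enumerate}
Now take the pieces $H$ in turn. Removing $E(H)$ from $\Theta$ breaks the cycles which use $H$ into paths, where a vertex with $f_H(v)=2$ forms a path by itself. The ends of these paths define a pairing $\pi$ of the slots of $f_H$. Replace the edges of $\Theta$ in $H$ by those of the $H$-pairing from Lemma~\ref{lem:key}. This preserves \ref{E1}, and replaces the cycles which used $H$ by one cycle on the union of their vertex sets. As vertex sets are only ever merged, at the end we also have the following.
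\begin{enumerate}[label=\textbf{E\arabic*},start=2]
\item\label{E2} For each piece $H$, the vertices with $f_H(v)>0$ all lie on one cycle of $\Theta$.
\end{enumerate}

\begin{claim}\label{cl:first}
Let $S$ be a cycle of $\Theta$, and let $t$ be the first step in which an edge of $S$ was deleted. Then step $t$ deleted a piece $H$. Moreover, each $v\in Z_H$ lies on $S$ and has $f_H(v)=2$.
\end{claim}

\begin{claimproof}
Suppose that step $t$ deleted the remaining edges at a vertex $v$. Then $v\in V(S)$ and, by the choice of $t$, both edges of $S$ at $v$ were deleted in this step. They both lie in $L_v$, contradicting \ref{C1} and \ref{E1}. So step $t$ deleted a piece $H$.

Let $v\in Z_H$. Then $v\in V(S)$ by \ref{E2}. One half-edge of $z$ at $v$ comes from $L_v\cap E(H)$, so the other, $(v,e)$ say, has $e\notin L_v$. By \ref{B1}, the edge $e$ was not deleted after step $t$. By \ref{E1} and the choice of $t$, it was not deleted before step $t$. Hence $e\in E(H)$.
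\end{claimproof}

By Claim~\ref{cl:first} and \ref{E2}, the number of cycles in $\Theta$ is at most the number of pieces. It therefore suffices to partition the vertex set of each cycle into two subdivisions of $F$.

\medskip
\noindent\emph{Turning a cycle into subdivisions.}
Let $S$ and $H$ be as in Claim~\ref{cl:first}, and let $\theta=\gamma^{110}$. Apply Lemma~\ref{lem:round} to the family of all subsets of $Z_H$, with single elements as moves, and to the constant vector $\theta$. Use the tests of $H$ and the tests counting the $H^*$-neighbours of each vertex of $H^*$. Since $\one_{Z_H}\leq f_H/2$, by \ref{D1}, \ref{D2} and \eqref{eq:error} we get a set $Z\subseteq Z_H$ such that
\begin{equation}\label{eq:sparse}
T_y(\one_Z)\leq3\theta\quad\text{for each scalar test $T_y$ of $H$},
\end{equation}
and such that $d_{H^*}(u,Z)\geq\theta\delta^2d/10-\sqrt d\log^2n\geq400s$ for each $u\in V(H^*)$.

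Every graph with average degree at least $4k$ has a $k$-connected subgraph~\cite{Mader72}, so $H^*[Z]$ has a $100s$-connected subgraph $\Gamma$. Choose $|F|$ vertices on each side of $\Gamma$, to be the branch vertices of two copies of $F$. For each branch vertex choose as many neighbours as its degree in $F$, so that all the chosen vertices are distinct. Every $22k$-connected graph is $k$-linked~\cite{BT96}, meaning that any $k$ disjoint pairs of vertices can be joined by disjoint paths. In particular, $\Gamma$ without the branch vertices is $2e(F)$-linked. Linking the chosen neighbours gives disjoint subdivisions $F_1$ and $F_2$ of $F$ in $\Gamma$. The branch vertices of $F_1$ all lie on one side, and those of $F_2$ all lie on the other.

Each path replacing an edge of $F$ has even length. So the number of vertices of $F_i$ on the side of its branch vertices, minus the number on the other side, is $|F|-e(F)$. Hence $F_1\cup F_2$ has equally many vertices on the two sides.

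Choose an edge $xy$ of $F_2$. Let $f(x)=f(y)=1$, let $f=0$ on the rest of $F_1\cup F_2$, and let $f=f_H$ elsewhere. As $f_H=2$ on $Z$, the function $f$ is admissible. Also, $f_H/2-\one_Z\leq f/2\leq f_H/2$, and the matrix tests have positive semidefinite coefficients. So $f/2$ is $\gamma^{101}$-typical by \ref{D1} and \eqref{eq:sparse}.

Removing $E(H)$ from $S$ leaves a collection of paths, in which each vertex of $F_1\cup F_2$ is a path by itself. Let $\pi$ be the pairing of the slots of $f$ which joins the two ends of each of the other paths, and joins $x$ to $y$. Lemma~\ref{lem:key} then yields an $x,y$-path in $G$ whose interior is exactly $V(S)\setminus V(F_1\cup F_2)$. Replace the edge $xy$ of $F_2$ by this path. The resulting subdivision of $F$ and $F_1$ partition $V(S)$, as required.
\end{proof}

\subsection{Proof of the key lemma}

It remains to prove Lemma~\ref{lem:key}. The \emph{digraph} of a non-negative matrix $P$ with rows and columns indexed by $V$ has vertex set $V$, and an arc $u\to v$ whenever $P(u,v)>0$.

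\begin{lemma}\label{lem:ham}
The digraph of every $(\gamma/3,\gamma^{100})$-mixer has a Hamilton cycle.
\end{lemma}

\begin{proof}
Let $N=\lceil\gamma^{-10}\rceil$. Each row has at least $\gamma^{-100}/2$ positive entries, so we can greedily find a path with any given number $r<N$ of arcs. Contract such a path, keeping only the column of its first vertex and the row of its last, where $r$ is chosen to make the new order $m$ divisible by $N$. The result is a $(\gamma/4,\gamma^{80})$-mixer. By Lemma~\ref{lem:normalise}, it is thus enough to find a Hamilton cycle in the digraph of a doubly stochastic matrix $Q$ on a set $V$ of size $m=kN$, where $Q$ has entries at most $\eta:=2\gamma^{100}$ and $\|Q-J/m\|\leq1-\gamma/8$.

The matrix $NQ$, with all weights equal to $1/N$, is a $(\gamma/8,1/N,N\eta)$-kernel. In this proof, a vector on $V$ is \emph{$\rho$-typical} if it is $\rho$-typical for both the rows and the columns of this kernel. Call a set $Z\subseteq V$ \emph{$\rho$-spread} if all entries of $Q\one_Z$ and $Q\tr\one_Z$ are at most $\rho$.

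\begin{claim}\label{cl:layers}
Let $Z$ be $\gamma^5$-spread, with $|Z|$ divisible by $k$. Then $W=V\setminus Z$ can be partitioned into $3\gamma^5$-typical sets of size $k$.
\end{claim}

\begin{claimproof}
Let $r=|W|/k$. Summing the entries of $Q\one_Z$ gives $|Z|\leq\gamma^5m$, so $(1-\gamma^5)N\leq r\leq N$. It follows directly from the definition that $\one_W/r$ is $2\gamma^5$-typical.

Regard the ordered partitions of $W$ into $r$ sets of size $k$ as subsets of $W\times\{1,\dots,r\}$. Their average is the constant vector $1/r$. Given two such partitions, draw an arc from $i$ to $j\neq i$ for each vertex which lies in part $i$ of the first and part $j$ of the second. The resulting multidigraph decomposes into directed cycles. These are moves, each involving at most two elements of any part. Apply Lemma~\ref{lem:round} with the row and column tests applied to each part. By \eqref{eq:variance}, each error is at most $N\sqrt\eta\log^2n\leq\gamma^5/N$. So each part is $3\gamma^5$-typical.
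\end{claimproof}

Let $\ell_0=\lceil\gamma^{-2}\rceil$ and $\ell=4\ell_0$. A \emph{pattern} is a sequence $Q_1,\dots,Q_\ell\in\{Q,Q\tr\}$. A \emph{route} from $a$ to $b$ with this pattern is a sequence $a=w_0,w_1,\dots,w_\ell=b$ with $Q_i(w_{i-1},w_i)>0$ for all $i$. Its \emph{interior} is $w_1,\dots,w_{\ell-1}$.

\begin{claim}\label{cl:routes}
Fix a pattern, let $\gamma^{10}\leq\rho\leq\gamma^7$, and let $Z$ be $\rho$-spread. Consider pairs $(a_j,b_j)\in Z^2$, where the $a_j$ are distinct and the $b_j$ are distinct, but $a_j=b_j$ is allowed. Then there are routes from $a_j$ to $b_j$, for all $j$, whose interior vertices are all distinct, lie outside $Z$, and together with $Z$ form a $100\ell\rho$-spread set.
\end{claim}

\begin{claimproof}
For $0\leq i<i'\leq\ell$, let $R_{i,i'}=Q_{i+1}\cdots Q_{i'}$. This matrix is doubly stochastic with entries at most $\eta$. If $i'-i\geq\ell_0$, then its entries are $(1\pm0.1)/m$, because $(1-\gamma/8)^{\ell_0}\leq1/(10m)$.

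Consider a random route from $a$ to $b$, chosen with probability $\prod_iQ_i(w_{i-1},w_i)/R_{0,\ell}(a,b)$. For $0<i<\ell$, one of $i$ and $\ell-i$ is at least $\ell_0$, so
\begin{equation}\label{eq:bridge}
\bP(w_i=v)=\frac{R_{0,i}(a,v)R_{i,\ell}(v,b)}{R_{0,\ell}(a,b)}\leq\frac54\big(R_{0,i}(a,v)+R_{i,\ell}(v,b)\big).
\end{equation}
Furthermore, for $0<i<i'<\ell$,
\[
\bP(w_i=w_{i'})=\sum_v\frac{R_{0,i}(a,v)R_{i,i'}(v,v)R_{i',\ell}(v,b)}{R_{0,\ell}(a,b)}\leq2\eta.
\]
Indeed, one of the three products in the numerator has at least $\ell_0$ factors. So we can bound two of the three terms, including the middle one, by $1.1/m$ and $\eta$, and the remaining term sums to $1$. It follows that, if $Z'$ is $100\ell\rho$-spread, then the interior vertices are distinct and avoid $Z'$ with probability at least $1-250\ell^2\rho-2\ell^2\eta\geq1/2$.

Choose the routes one at a time, conditioning each on this event, where $Z'$ consists of $Z$ and the earlier interiors. Stop if $Z'$ ceases to be $100\ell\rho$-spread. By \eqref{eq:bridge}, whatever the earlier choices, the $j$th interior contains $v$ with probability at most
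\[
p_j(v)=\frac52\sum_{0<i<\ell}\big(R_{0,i}(a_j,v)+R_{i,\ell}(v,b_j)\big).
\]
As $Z$ is $\rho$-spread, $\sum_jp_j(v)\leq5\ell\rho$ for each $v$. Fix a row or column $q$ of $Q$. Let $\zeta_j\in[0,\ell\eta]$ be the sum of $q$ over the $j$th interior, with $\zeta_j=0$ if we have already stopped. The conditional mean of $\zeta_j$ is at most $\sum_vq(v)p_j(v)$. Using $e^u\leq1+2u$ on $[0,1]$, we get $\bE\exp(\sum_j\zeta_j/(\ell\eta))\leq e^{10\rho/\eta}$. Hence $\bP(\sum_j\zeta_j>99\ell\rho)\leq e^{-89\rho/\eta}<1/(2m)$. With positive probability this happens for no row or column, and then the process runs to the end and gives the required routes.
\end{claimproof}

By Claim~\ref{cl:layers} with $Z=\emptyset$, there are disjoint $3\gamma^5$-typical sets $X=\{x_i:i\in\mathbb Z_k\}$ and $Y=\{y_i:i\in\mathbb Z_k\}$. Their union is $3\gamma^{10}$-spread. Apply Claim~\ref{cl:routes} to the pairs $(x_i,x_i)$ with the pattern $Q,Q\tr,\dots,Q,Q\tr$. Let $h=\ell/2$, which is even, and label the $i$th route as
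\[
x_i,\ b^i_1,\ a^i_1,\ b^i_2,\ a^i_2,\ \dots,\ b^i_h,\ a^i_h=x_i.
\]
Then $a^i_j\to b^i_j$ and $a^i_j\to b^i_{j+1}$ are arcs for $1\leq j\leq h$, where $b^i_{h+1}=b^i_1$. The set of vertices chosen so far is $1500\gamma^8$-spread. Apply Claim~\ref{cl:routes} again, with the pattern $Q,\dots,Q$, to find for each $i\in\mathbb Z_k$ directed paths
\[
b^i_j\leadsto a^i_{j-2}\quad(3\leq j\leq h),\qquad b^i_2\leadsto a^{i+1}_{h-1},\qquad b^{i+1}_1\leadsto y_i.
\]
The set $Z$ of all the vertices chosen so far, including $X\cup Y$, is $\gamma^5$-spread. Its size is $k(2+(h+1)(\ell-1))$.

The $i$th \emph{switch} consists of the vertices $a^i_j$ and $b^i_j$ and the paths $b^i_j\leadsto a^i_{j-2}$. Omitting the superscript, its vertices can be covered by two disjoint paths in two ways. The first is
\[
a_h\to b_h\leadsto a_{h-2}\to\dots\leadsto a_2\to b_2\qquad\text{and}\qquad a_{h-1}\to b_{h-1}\leadsto a_{h-3}\to\dots\leadsto a_1\to b_1,
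\]
and the second is
\[
a_h\to b_1\qquad\text{and}\qquad a_{h-1}\to b_h\leadsto a_{h-2}\to b_{h-1}\leadsto\dots\leadsto a_1\to b_2.
\]
Thus changing the state of a switch exchanges the final vertices of its two paths. With every switch in its first state, $Z$ is partitioned into $k$ paths. The $i$th runs from $x_i$, through switches $i$ and $i+1$, to $y_i$.

By Claim~\ref{cl:layers}, partition $V\setminus Z$ into $3\gamma^5$-typical sets $V_1,\dots,V_r$ of size $k$. By Lemma~\ref{lem:sample}, any two consecutive sets in the sequence $Y,V_1,\dots,V_r,X$ give a submatrix of $NQ$ which is a $(\gamma/24,3\gamma^5)$-mixer. So, by Lemma~\ref{lem:normalise}, there is a perfect matching of arcs from each of these sets to the next. Together with our $k$ paths, these matchings partition $V$ into directed cycles, each meeting $X$.

Now go through the switches in turn. If the two paths of a switch lie on different cycles, change its state, which merges these cycles into one. At the end, every switch lies within a single cycle. The original cycles through $x_{i-1}$ and $x_i$ both met switch $i$, so all the $x_i$ now lie on the same cycle. This is a Hamilton cycle.
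\end{proof}

As the rows of a mixer can be identified with its columns in any way, Lemma~\ref{lem:ham} has the following consequence. Suppose that the columns of a $(\gamma/3,\gamma^{100})$-mixer are the first vertices, and its rows are the last vertices, of some disjoint directed paths. Then some perfect matching of rows to columns, using only positive entries, joins these paths into a single cycle.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
First suppose that $H$ is bipartite and that every pair of $\pi$ has one slot in $X$ and one in $Y$. Halving $K$ and doubling the weights gives a kernel with the same parameters, for which $f$ is $\gamma^{100}$-typical. By Lemma~\ref{lem:sample}, there is a $(\gamma/3,\gamma^{100})$-mixer whose rows and columns are the slots in $X$ and in $Y$, and whose positive entries correspond to edges of $H$. Lemma~\ref{lem:ham} now gives $\tau$.

In the remaining cases, apply Lemma~\ref{lem:round} to the family of sets containing exactly one slot from each pair of $\pi$. Use the pairs as moves, the constant vector $1/2$, and the tests of $H$. Call the chosen slots \emph{positive} and the others \emph{negative}, and direct each pair of $\pi$ from its negative to its positive slot. By \eqref{eq:error}, the vectors counting the positive and the negative slots at each vertex are both $\gamma^{100}$-typical. If $H$ is not bipartite, then Lemma~\ref{lem:sample} gives a $(\gamma/3,\gamma^{100})$-mixer with the positive slots as rows and the negative slots as columns, and again Lemma~\ref{lem:ham} gives $\tau$.

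Finally, suppose that $H$ is bipartite and some pair of $\pi$ lies within one side. As $f$ is admissible, equally many pairs lie within $X$ as within $Y$, so some pair lies within $X$. Writing $X^\pm$ and $Y^\pm$ for the sets of positive and negative slots on the two sides, it also follows that $|X^+|=|Y^-|$ and $|Y^+|=|X^-|$. By Lemma~\ref{lem:sample}, we have a $(\gamma/3,\gamma^{100})$-mixer on each of $X^+\times Y^-$ and $Y^+\times X^-$.

Using Lemma~\ref{lem:normalise}, take any perfect matching $\tau_0$ from $X^+$ to $Y^-$ in the first mixer. Then $\pi\cup\tau_0$ consists of cycles and of paths from $X^-$ to $Y^+$. By Lemma~\ref{lem:ham}, the second mixer has a perfect matching $\tau_1$ which joins these paths into one cycle. This cycle uses an edge of $\tau_0$, since some pair of $\pi$ runs from $X^-$ to $X^+$. So every cycle of $\pi\cup\tau_0\cup\tau_1$ uses an edge of $\tau_0$, and hence $\pi\cup\tau_1$ consists only of paths from $Y^-$ to $X^+$. By Lemma~\ref{lem:ham}, the first mixer has a perfect matching $\tau_2$ which joins these into one cycle. Take $\tau=\tau_1\cup\tau_2$.
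\end{proof}

\end{document}
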